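\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\abs}[1]{\left\vert #1\right\vert}

\title[Monotonicity of the speed without independence]{The Lyons-Pemantle-Peres monotonicity problem without independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Biased random walk, unimodular tree, Galton-Watson tree, speed}
\subjclass[2020]{primary 60K37; secondary 60J80, 05C81}

\begin{document}
\maketitle

\begin{abstract}
On every ergodic unimodular random tree without leaves, the speed of the $\beta$-biased random walk is increasing for $\beta\geq 1.322$. This is false with $1.277$ in place of $1.322$. When all degrees are at least $d+1\geq 3$, the optimal threshold is exactly $(1+\sqrt{1-1/d})/d$. With leaves, unimodality of the speed can fail at arbitrarily high biases.
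\end{abstract}

\section{Introduction}

Lyons, Pemantle and Peres~\cite{LPP,LPP97} asked whether the speed of a biased random walk on a Galton-Watson tree without leaves increases with the bias. Ben Arous, Fribergh and Sidoravicius~\cite{BFS} proved that it does when the bias is high. Our question is how much of this phenomenon is due to the independence of the offspring numbers, and how much to stationarity alone.

Here is the model. Let $T$ be an infinite, locally finite tree with root $o$, and let $\beta>0$. From a vertex other than $o$ with $k$ children, the $\beta$-biased random walk $(X_n)$ moves to the parent with probability $1/(1+\beta k)$ and to each child with probability $\beta/(1+\beta k)$. From $o$, it moves to a uniformly chosen neighbor. Its speed is
\[
v(\beta)=\lim_{n\to\infty}\frac{\abs{X_n}}{n},
\]
where $\abs{x}$ is the distance from $o$ to $x$.

A random rooted tree is \emph{reversible} if $(T,o,X_1)$ and $(T,X_1,o)$ have the same law up to isomorphism. Equivalently, its law divided by the degree of the root is a unimodular measure~\cite{AL}. It is \emph{ergodic} if every event that does not depend on the position of the root has probability $0$ or $1$. We make no moment assumption. The following trees are reversible and ergodic.
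\begin{enumerate}
\item Any ergodic unimodular random tree with finite mean degree, after biasing by the degree of the root.
\item The universal cover of a finite connected graph containing a cycle, rooted above a vertex chosen proportionally to its degree. We call such a tree \emph{periodic}.
\item Two independent Galton-Watson trees without leaves, with the same offspring law, whose roots are joined by an edge~\cite{LPP95}. The speed is the same as on one of the two trees.
\end{enumerate}
Proposition~\ref{prop_speed} shows that the speed exists and is deterministic in all the situations considered below.

Let $\beta_1=1.3211\ldots$ be the solution of $\beta\log\beta=1/e$. This is our main theorem.

\begin{theorem}\label{thm1}
On every ergodic reversible tree without leaves, $v(\beta)$ is strictly increasing for $\beta\geq\beta_1$. On the other hand, there are a periodic tree without leaves and biases $1.277<\beta<\beta'$ such that $v(\beta')<v(\beta)$.
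\end{theorem}

The earlier positive results concern Galton-Watson trees. The threshold in~\cite{BFS} is $717$ in the preprint and $1160$ in the published version. A\"{\i}d\'ekon lowered it to $2$ in~\cite{Anote}, using his formula for the speed~\cite{Aidekon}. When every vertex has at least $d\geq2$ children, Song, Wang and Xiang~\cite{SWX} obtained the threshold
\[
\beta_d=\frac{1+\sqrt{1-1/d}}{d}.
\]
Recently, Schwarzfischer~\cite{Sch} treated the whole transient regime when every vertex has at least four children, and Mandarapu and Kunkunuru~\cite{MK} went beyond $\beta_2$ for one offspring law with computer assistance. For Galton-Watson trees in which a vertex may have a single child, Theorem~\ref{thm1} improves on the range $\beta\geq2$.

\begin{remark}
Some homogeneity is necessary. Given any two biases, the repeated filter of~\cite{LPP97} produces a tree on which the smaller one gives the larger speed. So no threshold exists for arbitrary trees.
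\end{remark}

The difficulty is that the bias changes where the walk goes. A high bias makes the walk less sensitive to the shape of the tree ahead of it, so it enters thin regions that it would otherwise avoid. On a reversible tree these regions can be arbitrarily large and arbitrarily correlated, and there is no independent regeneration structure as in~\cite{BFS}. We show that reversibility nevertheless splits the speed into two averages, a current and a rate of backward steps. The current always increases with the bias. The second average can be estimated one vertex at a time, and it alone decides whether monotonicity holds on all reversible trees.

For larger minimal degrees, this gives the exact answer.

\begin{theorem}\label{thm2}
Let $d\geq2$. On every ergodic reversible tree with all degrees at least $d+1$, $v(\beta)$ is strictly increasing for $\beta\geq\beta_d$. Conversely, whenever $1/d<\beta<\beta'\leq\beta_d$, there is a periodic tree with all degrees at least $d+1$ such that $v(\beta')<v(\beta)$.
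\end{theorem}

Thus the constant of~\cite{SWX} is precisely the point beyond which a proof has to use more than stationarity and the minimal degree.

Between $1$ and $\beta_1$, the loss of speed is limited. Moreover, monotonicity in the environment holds at every $\beta>1$. For Galton-Watson trees, this second question was raised in~\cite{BFS} and answered at high biases in~\cite{MSZ}.

\begin{theorem}\label{thm3}
Let $T$ and $T'$ be ergodic reversible trees without leaves.
\begin{enumerate}
\item If $1<\beta<\beta'$, then $v_T(\beta)<(1+1/\beta')\,v_T(\beta')$. The supremum of $v_T(\beta)/v_T(\beta')$ over all such trees and biases is $2$.
\item If $(T,o,X_1)$ and $(T',o',X_1')$ can be coupled so that $T\subset T'$ and $(o,X_1)=(o',X_1')$, then $v_T(\beta)\leq v_{T'}(\beta)$ for every $\beta>1$.
\end{enumerate}
\end{theorem}

It is also conjectured in~\cite{BFS} that the speed is unimodal on Galton-Watson trees with leaves. Unlike monotonicity, this property does not follow from stationarity, even at high biases.

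\begin{theorem}\label{thm4}
For every $\beta_0$, there are a periodic tree with leaves and biases $\beta_0<\beta<\beta'<\beta''$ such that $v(\beta')<\min(v(\beta),v(\beta''))$.
\end{theorem}

We do not settle the two Galton-Watson conjectures themselves. Our examples show that any proof of either one has to use independence. We also leave open the exact threshold in Theorem~\ref{thm1}, which is located here only to within $3.5\%$. Our best examples use regular trees of large degree whose edges are subdivided into $12$, and it would be interesting to know whether they are extremal.

Throughout the paper, we write
\[
\lambda=1/\beta,\qquad \delta=1-\lambda,\qquad k_x=\deg(x)-1.
\]

\section{A stationary environment}\label{sec_env}

In this section we extend A\"{\i}d\'ekon's formula~\cite{Aidekon} to reversible trees with a uniform outward drift. We fix an integer $d\geq1$ and assume:
\begin{itemize}
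\item[(H)] $\lambda<d$, and $T$ consists of a tree with all degrees at least $d+1$, called the core, together with leaves attached to core vertices. If $d=1$, there are no leaves.
\end{itemize}
Leaves will only be used for Theorem~\ref{thm4}.

For a directed edge $(x,y)$, let $T_{x,y}$ be the component of $y$ once this edge is removed. Start the walk at $y$, with the bias directed away from $x$. Let $b(x,y)$ be the probability that it never hits $x$, and set $r(x,y)=1-b(x,y)$. Let $b_n(x,y)$ be the probability that it reaches distance $n$ from $y$ in $T_{x,y}$ before hitting $x$. Then $b_0=1$, $b_n\downarrow b$, and the Markov property gives
\begin{equation}\label{rec}
b_{n+1}(x,y)=\frac{\sum_z b_n(y,z)}{\lambda+\sum_z b_n(y,z)},
\end{equation}
where $z$ ranges over the neighbors of $y$ other than $x$. The same relation holds for $b$.

By induction, $b_n$ is nonincreasing in $\lambda$, and
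\begin{equation}\label{low}
b_n(x,y)\geq b(x,y)\geq 1-\lambda/d\qquad\text{if $y$ is in the core}.
\end{equation}
A walk that reaches distance $n$ and then hits $x$ must climb at least $n$ edges starting from core vertices. Hence
\begin{equation}\label{local}
0\leq b_n-b\leq(\lambda/d)^n.
\end{equation}

The central quantity of the paper is
\[
c_x=\frac{S_x}{S_x-\delta},\qquad\text{where } S_x=\sum_{y\sim x}b(x,y).
\]
For an edge $\{x,y\}$, write $b=b(x,y)$, $b'=b(y,x)$, $r=1-b$ and $r'=1-b'$. By~\eqref{rec} we have $S_x-b=\lambda b'/r'$, and therefore
\begin{equation}\label{key}
(S_x-\delta)\,r'=\lambda-rr'=(S_y-\delta)\,r.
\end{equation}
If $x$ is in the core, \eqref{low} gives $S_x-\delta\geq d-\lambda/d>0$, and it follows that $c_x\leq2$. If $x$ is a leaf attached to $y$, then $r'=1$, and \eqref{key} gives $S_x>\delta$ and
\begin{equation}\label{leaf}
c_x=c_y/\lambda.
\end{equation}

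Let $\partial T$ be the set of ends of $T$. For $\xi\in\partial T$, the \emph{$\xi$-walk} is the biased walk for which the parent of a vertex is its neighbor in the direction of $\xi$. Denote its transition probabilities by $p_\xi$.

\begin{lemma}\label{lem_nu}
There are measures $(\nu_x)_{x\in T}$ on $\partial T$, defined canonically from $T$, with the following properties. The total mass of $\nu_x$ is $c_x$. It charges $\partial T_{y,z}$ for every core edge $(y,z)$. Finally,
\begin{equation}\label{balance}
(\lambda+k_x)\,\nu_x(d\xi)=\sum_{y\sim x}(\lambda+k_y)\,p_\xi(y,x)\,\nu_y(d\xi).
\end{equation}
\end{lemma}

\begin{proof}
Let $(y,z)$ be an edge pointing away from $x$, and let $x=x_0,\ldots,x_n=y$ be the geodesic from $x$ to $y$. Set
\[
\nu_x(\partial T_{y,z})=\frac{b(y,z)}{S_y-\delta}\,\prod_{j=0}^{n-1}\frac{r(x_{j+1},x_j)}{\lambda}.
\]
These values are consistent, because \eqref{rec} and \eqref{key} give
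\[
\frac{b(y,z)}{S_y-\delta}=\frac{r(z,y)}{\lambda}\sum_{u\sim z,\,u\neq y}\frac{b(z,u)}{S_z-\delta}.
\]
So they define a measure, and the first two properties are clear. By construction, for neighbors $x$ and $y$,
\[
\nu_x=\frac{r(y,x)}{\lambda}\,\nu_y\qquad\text{on }\partial T_{x,y}.
\]
Consider the ends for which $y$ is the parent of $x$, and let $z$ range over the $k_x$ children of $x$. On this set,
\[
\nu_y=\Bigl(\lambda+\sum_z b(x,z)\Bigr)\nu_x\qquad\text{and}\qquad \lambda\nu_z=r(x,z)\,\nu_x.
\]
Adding these gives $\nu_y+\lambda\sum_z\nu_z=(\lambda+k_x)\nu_x$, which is \eqref{balance}.
\end{proof}

Now let $(T,o)$ be reversible, with expectation $\mathbf E$, and set $\mu[f]=\mathbf E[f/\deg(o)]$. For nonnegative or bounded $F$, reversibility reads
\begin{equation}\label{mtp}
\mu\Bigl[\sum_{y\sim o}F(T,o,y)\Bigr]=\mu\Bigl[\sum_{y\sim o}F(T,y,o)\Bigr].
\end{equation}

\begin{proposition}\label{prop_speed}
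Let $T$ be an ergodic reversible tree satisfying {\rm(H)}. Then the speed exists almost surely, and
\[
v(\beta)=\frac{\mu[(k_o-\lambda)c_o]}{\mu[(k_o+\lambda)c_o]}.
\]
\end{proposition}

\begin{proof}
Consider the measure $Q=\mu(dT,do)\,(\lambda+k_o)\,\nu_o(d\xi)$ on triples $(T,o,\xi)$, taken up to isomorphism. It is finite because $c_o$ is bounded. By \eqref{mtp} and \eqref{balance}, it is stationary for the Markov chain $(T,X_n,\xi)$, where $(X_n)$ is the $\xi$-walk.

Let $H_n$ be the number of steps to children minus the number of steps to parents up to time $n$. Then
\[
H_n-\sum_{j<n}\frac{k_{X_j}-\lambda}{k_{X_j}+\lambda}
\]
is a martingale with bounded increments. By the ergodic theorem, $H_n/n$ converges almost surely to a shift-invariant limit $h$, with
\begin{equation}\label{mean}
Q[h]=\mu[(k_o-\lambda)c_o].
\end{equation}
An invariant random variable of a stationary Markov chain is almost surely a function of the initial state. Every vertex is visited with positive probability. Hence, for $Q$-almost every $(T,\xi)$, the ratio $H_n/n$ converges to the same number $h(T,\xi)$ from every starting vertex.

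We claim that $h$ is constant. Let $(x,y)$ be a core edge and let $\xi\in\partial T_{y,x}$. With probability $b(x,y)>0$, the $\xi$-walk started at $y$ never hits $x$. Conditionally on this event, its law does not depend on $\xi$. This conditioned walk therefore has an almost sure speed $s(x,y)$, and $s(x,y)=h(T,\xi)$ for $\nu_o$-almost every $\xi\in\partial T_{y,x}$.

Since this set of ends has positive measure, $s(x,y)=s(y,z)$ for every core edge $(y,z)$ with $z\neq x$. If the core has a vertex of degree at least $3$, these relations connect all directed core edges. Otherwise $T=\mathbb Z$, and all directed edges are equivalent by symmetry. In both cases $s$ depends only on the unrooted tree, so it is deterministic by ergodicity. By \eqref{mean}, its value is the ratio in the statement.

Finally, the walk biased away from $o$ is transient by \eqref{low}. It eventually crosses a core edge $(x,y)$ pointing away from $o$ and never returns to $x$. From then on it is the conditioned walk above, so its speed is $s$.
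\end{proof}

The last paragraph also applies to the walk on a half-tree $T_{x,y}$ rooted at $y$. This is why our results cover Galton-Watson trees.

\section{Reducing the problem to a question about a single vertex}

Define
\[
A(\beta)=\mu[(k_o-\lambda)c_o]\qquad\text{and}\qquad D(\beta)=\mu[\lambda c_o].
\]
These are the current and the rate of backward steps under $Q$. Proposition~\ref{prop_speed} says that $v=A/(A+2D)$.

Both quantities can be written as averages over an edge. For Galton-Watson trees, the resulting form of the speed appears in~\cite{Rou,Sch}. In the next lemma, $b,b',r,r'$ refer to the edge $(o,X_1)$.

\begin{lemma}\label{lem_edge}
Under {\rm(H)},
\[
A=\mathbf E\Bigl[\frac{\lambda bb'}{\lambda-rr'}\Bigr],\quad
D=\mathbf E\Bigl[\frac{\lambda br'}{\lambda-rr'}\Bigr],\quad
A+2D=\mathbf E\Bigl[\frac{\lambda(1-rr')}{\lambda-rr'}\Bigr].
\]
\end{lemma}

\begin{proof}
By \eqref{key}, with $b,b',r,r'$ now referring to $(o,y)$,
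\[
\lambda c_o=\sum_{y\sim o}\frac{\lambda br'}{\lambda-rr'},\qquad
k_oc_o=\sum_{y\sim o}\frac{S_o-b}{S_o-\delta}=\sum_{y\sim o}\frac{\lambda b'}{\lambda-rr'}.
\]
Integrate against $\mu$. The expression for $D$ follows, and adding the two identities gives the one for $A+2D$, since $b'+br'=1-rr'$. To obtain $A$, use \eqref{mtp} to replace $b'$ by $b$ in the last numerator, and subtract.
\end{proof}

In particular $A>0$, and
\begin{equation}\label{ratio}
\frac1v=1+\frac{2D}{A}.
\end{equation}

\begin{lemma}\label{lem_A}
If $T$ has no leaves, $A$ is strictly increasing in $\beta$ on $(1/d,\infty)$.
\end{lemma}

\begin{proof}
Write the integrand as
\[
a(\lambda,b,b')=\frac{bb'}{1-(1-b)(1-b')/\lambda}.
\]
For fixed $b,b'$, it is strictly decreasing in $\lambda$. For fixed $\lambda$,
\begin{equation}\label{da}
\frac{\partial a}{\partial b}=\frac{\lambda b'(b'-\delta)}{(\lambda-rr')^2}.
\end{equation}
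So $a$ is nondecreasing in both $b$ and $b'$ in the region $b,b'\geq1-\lambda/d$.

Let $\lambda_1<\lambda_2<d$. First raise $\lambda$ from $\lambda_1$ to $\lambda_2$, keeping $b$ and $b'$ at their values for $\lambda_1$. Then lower them to their values for $\lambda_2$. By \eqref{low} we stay in the region above. The first step strictly decreases $a$, and the second does not increase it.
\end{proof}

Combining this lemma with \eqref{ratio} gives the following criterion.

\begin{proposition}\label{prop_crit}
Suppose that $T$ has no leaves. If $\lambda c_o$ is almost surely nonincreasing in $\beta$ on an interval contained in $(1/d,\infty)$, then $v$ is strictly increasing on this interval.
\end{proposition}

What remains is a deterministic question about one vertex of an arbitrary tree.

\section{Estimate at a single vertex}

In this section $T$ has no leaves. Monotonicity passes to pointwise limits, so we may replace $b$ by $b_n$ in the definitions of $S_o$ and $c_o$. All functions are then smooth in the bias.

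\subsection{When the minimal degree is two}

Let $\lambda<1$. The convenient variables are
\[
w=\log\beta,\qquad Y_n(x,y)=\frac{b_n(x,y)}{\delta}>1.
\]
A dot denotes the derivative in $w$. Recursion~\eqref{rec} becomes
\begin{equation}\label{recY}
1-\frac1{Y_{n+1}(x,y)}=\lambda\Bigl(1-\frac1{\sum_z Y_n(y,z)}\Bigr).
\end{equation}
For $Y>1$, set
\[
\tau(Y)=\log\frac{Y}{Y-1},\qquad p(Y)=Y(Y-1)\,\tau(Y).
\]
Expanding the logarithm gives
\[
p(Y)=Y-\sum_{j\geq1}\frac{Y^{1-j}}{j(j+1)}.
\]
Thus $p$ is concave and $p(Y)/Y$ is increasing. The latter property implies that $p$ is superadditive.

\begin{lemma}\label{lem_Y}
For every $n$ and every directed edge, $-w\dot Y_n\leq p(Y_n)$.
\end{lemma}

\begin{proof}
Since $\tau'(Y)=-1/(Y(Y-1))$, a function $Y$ of $w$ satisfies $-w\dot Y\leq p(Y)$ if and only if $\tau(Y)/w$ is nonincreasing in $w$. This holds for $n=0$, because $\tau(1/\delta)=w$.

Assume the claim for $n$, and let $\Sigma=\sum_zY_n(y,z)$. By superadditivity, $-w\dot\Sigma\leq p(\Sigma)$, so $\tau(\Sigma)/w$ is nonincreasing. Equation~\eqref{recY} says that $\tau(Y_{n+1}(x,y))=w+\tau(\Sigma)$, which gives the claim for $n+1$.
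\end{proof}

\begin{lemma}\label{lem_d1}
On every tree without leaves, $\lambda c_o$ is nonincreasing in $\beta$ on $[\beta_1,\infty)$.
\end{lemma}

\begin{proof}
Let $m=\deg(o)\geq2$ and $\Sigma=\sum_{y\sim o}Y_n(o,y)>2$, so that $c_o=\Sigma/(\Sigma-1)$. Use Lemma~\ref{lem_Y}, then the concavity of $p$, then the monotonicity of $p(Y)/Y$. This gives
\[
-w\dot\Sigma\leq m\,p(\Sigma/m)\leq2\,p(\Sigma/2).
\]
With $Y=\Sigma/2$ and $t=\tau(Y)$, we obtain
\[
w\,\frac{\dot c_o}{c_o}=\frac{-w\dot\Sigma}{\Sigma(\Sigma-1)}\leq\frac{(Y-1)\,t}{2Y-1}=\frac{t}{e^t+1}.
\]
As $\lambda=e^{-w}$, the derivative of $\lambda c_o$ is nonpositive as soon as $w(e^t+1)-t\geq0$. The minimum of the left side over all real $t$ is $1+w+\log w$. This is nonnegative exactly when $we^w\geq1/e$, that is, when $\beta\geq\beta_1$.
\end{proof}

Together with Proposition~\ref{prop_crit}, this proves the first half of Theorem~\ref{thm1}.

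\subsection{When the minimal degree is larger than two}

The estimate in this case adapts those of~\cite{Anote,SWX}. In particular, the monotonicity of $b_n/(d-\lambda)$ used below is the derivative bound of~\cite{SWX}.

\begin{lemma}\label{lem_d2}
If all degrees are at least $d+1\geq3$, then $\lambda c_o$ is nonincreasing in $\beta$ on $[\beta_d,\infty)$.
\end{lemma}

\begin{proof}
We first check that $b_n/(d-\lambda)$ is nondecreasing in $\lambda\in(0,d)$. This is true for $n=0$. If it is true for $n$, then $\sigma=\sum_zb_n(y,z)/(d-\lambda)$ is nondecreasing, and $\sigma\geq1$ by \eqref{low}. By \eqref{rec},
\[
\frac{d-\lambda}{b_{n+1}(x,y)}=d-\lambda\Bigl(1-\frac1\sigma\Bigr),
\]
which is nonincreasing. This completes the induction.

We must show that $1/(\lambda c_o)$ is nonincreasing in $\lambda$ on $(0,1/\beta_d]$. For $\lambda\leq1$, write
\[
\frac1{\lambda c_o}=1+\Bigl(\frac1\lambda-1\Bigr)\Bigl(1-\frac1{S_o}\Bigr).
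\]
Both factors are nonincreasing, and they are nonnegative since $S_o\geq(d+1)(1-1/d)>1$.

For $1\leq\lambda<d$, write $S_o=(d-\lambda)\sigma_o$, where $\sigma_o$ is nondecreasing and $\sigma_o\geq(d+1)/d$. Then
\[
\frac1{\lambda c_o}=\frac1\lambda+\frac{g(\lambda)}{\sigma_o},\qquad g(\lambda)=\frac{\lambda-1}{\lambda(d-\lambda)}\geq0,
\]
and $g'(\lambda)=(\lambda^2-2\lambda+d)/(\lambda(d-\lambda))^2>0$. Hence
\[
\frac{d}{d\lambda}\,\frac1{\lambda c_o}\leq-\frac1{\lambda^2}+\frac{d}{d+1}\,g'(\lambda)
=-\frac{\lambda^2-2d^2\lambda+d^3}{(d+1)\lambda^2(d-\lambda)^2}.
\]
The smaller root of $\lambda^2-2d^2\lambda+d^3$ is $1/\beta_d$, so the right side is nonpositive in the required range.
\end{proof}

The first half of Theorem~\ref{thm2} now follows from Proposition~\ref{prop_crit}.

\section{Trees on which the speed decreases}

We now show that any increase of $D$ on one periodic tree produces a decrease of the speed on another. The construction dilutes the given tree in a tree of very large degree. Combining fast and slow regions is also the idea behind the filters of~\cite{LPP97}, but here the result has to be reversible.

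Fix $d$. Call a finite connected graph $G$ \emph{admissible} if its universal cover has the structure described in (H). We attach the subscript $G$ to the quantities computed on this cover. In this case $\mu$ gives mass $1/(2\abs{E(G)})$ to each vertex of $G$.

For the complete graph on $K+2$ vertices, the cover is $(K+1)$-regular and $b=1-\lambda/K$. Lemma~\ref{lem_edge} gives
\begin{equation}\label{regular}
A=\frac{(K-\lambda)^2}{K^2-\lambda},\qquad D=\frac{\lambda(K-\lambda)}{K^2-\lambda}.
\end{equation}
These tend to $1$ and $0$ respectively as $K\to\infty$.

\begin{lemma}\label{lem_mix}
Let $G$ be admissible and $\theta\in(0,1)$. There are admissible graphs $H_j$, without leaves if $G$ has none, such that for every $\beta>1/d$,
\[
A_{H_j}\to\theta A_G+1-\theta\qquad\text{and}\qquad D_{H_j}\to\theta D_G.
\]
\end{lemma}

\begin{proof}
Fix $K\geq\max(d,2)$ and let $G'$ be the complete graph on $K+2$ vertices. Both $G$ and $G'$ contain a cycle, so they have connected covers with any finite number of sheets. Take one cover of each, with sizes tending to infinity, so that the cover of $G$ carries a proportion of the edges tending to $\theta$. Join them by one new edge between two core vertices. The resulting graph is admissible.

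The degrees are bounded. Hence, for each $n$, the proportion of vertices within distance $n$ of the new edge tends to $0$. At the other vertices, \eqref{local} shows that $c_x$ differs from its original value by an amount that tends to $0$ uniformly as $n\to\infty$. So $A$ and $D$ converge to $\theta A_G+(1-\theta)A_{G'}$ and $\theta D_G+(1-\theta)D_{G'}$.

These limits hold locally uniformly in $\beta>1/d$, as does the convergence in \eqref{regular}. Let $K\to\infty$ and take a diagonal sequence.
\end{proof}

\begin{proposition}\label{prop_reverse}
Let $G$ be admissible and let $I\subset(1/d,\infty)$ be finite. There is an admissible graph $H$, without leaves if $G$ has none, such that for all $\beta,\beta'\in I$,
\[
D_G(\beta)<D_G(\beta')\quad\Longrightarrow\quad v_H(\beta)>v_H(\beta').
\]
\end{proposition}

\begin{proof}
In Lemma~\ref{lem_mix}, $D_{H_j}/(\theta A_{H_j})$ converges to $D_G/(\theta A_G+1-\theta)$. This in turn tends to $D_G$ as $\theta\to0$. Take $\theta$ small, then $j$ large, and apply \eqref{ratio}.
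\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm2}]
Take for $G$ the complete graph on $d+2$ vertices. By \eqref{regular},
\[
\frac{dD_G}{d\lambda}=\frac{\lambda^2-2d^2\lambda+d^3}{(d^2-\lambda)^2},
\]
which is negative for $1/\beta_d<\lambda<d$. So $D_G$ is strictly increasing in $\beta$ on $(1/d,\beta_d]$, and Proposition~\ref{prop_reverse} applies.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm1}]
Let $n\geq2$. Let $G_{n,K}$ be the complete graph on $K+2$ vertices, with each edge replaced by a path of $n$ edges. Fix $\lambda<1$, and set $U(x,y)=1-\delta/b(x,y)$.

By \eqref{recY}, if $y$ has degree $K+1$, then $U(x,y)\to\lambda$ as $K\to\infty$. If $y$ has exactly two neighbors $x$ and $z$, then $U(x,y)=\lambda U(y,z)$. So at the $i$-th interior vertex of a path, the two values $U,U'$ converge to $\lambda^i$ and $\lambda^{n-i}$. At this vertex,
\[
c=\frac{2-U-U'}{1-UU'}\longrightarrow\frac{2-\lambda^i-\lambda^{n-i}}{1-\lambda^n}.
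\]
The vertices of degree $K+1$ have vanishing $\mu$-mass, and $c\leq2$. Sum over $1\leq i\leq n-1$, multiply by $\lambda$ and divide by $2n$. We obtain
\begin{equation}\label{Dn}
D_{G_{n,K}}\longrightarrow D^{(n)}=\frac{\lambda}{1-\lambda^n}-\frac{\lambda}{n(1-\lambda)}.
\end{equation}
Its derivative is
\[
\frac{dD^{(n)}}{d\lambda}=\frac{1+(n-1)\lambda^n}{(1-\lambda^n)^2}-\frac1{n(1-\lambda)^2}.
\]
Take $n=12$ and $\lambda=0.783$, so that $\lambda^{12}<0.05311$. The first term is less than $1.768$, and the second is greater than $1.769$. Hence $D^{(12)}$ is strictly increasing in $\beta$ near $1/0.783>1.277$.

For $K$ large, there are therefore biases $1.277<\beta<\beta'$ such that $D_{G_{12,K}}(\beta)<D_{G_{12,K}}(\beta')$. We conclude by Proposition~\ref{prop_reverse}.
\end{proof}

\section{Extensions of the main result}

It remains to prove Theorems~\ref{thm3} and~\ref{thm4}.

\subsection{Comparisons at every outward bias}

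Suppose that $T$ has no leaves and that $\lambda<1$. By \eqref{low}, $0\leq rr'\leq\lambda^2$. The function $u\mapsto\lambda(1-u)/(\lambda-u)$ increases from $1$ to $1+\lambda$ on $[0,\lambda^2]$. Lemma~\ref{lem_edge} thus gives $1\leq A+2D\leq1+\lambda$. By Lemma~\ref{lem_A}, for $1<\beta<\beta'$,
\[
v(\beta)\leq A(\beta)<A(\beta')\leq(1+1/\beta')\,v(\beta').
\]

To see that the supremum of the ratio is $2$, we return to $G_{n,K}$. On every edge, the integrand of $A$ equals $\lambda\delta/(\lambda-U(x,y)U(y,x))$, and $U(x,y)U(y,x)\to\lambda^{n+1}$. So
\[
A_{G_{n,K}}\longrightarrow A^{(n)}=\frac{1-\lambda}{1-\lambda^n}.
\]
By Lemma~\ref{lem_mix}, the function
\[
\frac{\theta A^{(n)}+1-\theta}{\theta A^{(n)}+1-\theta+2\theta D^{(n)}}
\]
is a pointwise limit of speeds of periodic trees without leaves.

Take $\beta=1+n^{-2}$ and $\beta'=1+n^{-1/2}$, and let $n\to\infty$. Then $A^{(n)}\to0$ at both biases. By \eqref{Dn}, $D^{(n)}(\beta)\to1/2$ and $D^{(n)}(\beta')\to1$. The two values of the function above tend to $1-\theta$ and $(1-\theta)/(1+\theta)$. Their ratio is $1+\theta$, and letting $\theta\to1$ proves the first part of Theorem~\ref{thm3}.

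For the second part, \eqref{rec} shows that $b$ and $b'$ are at least as large in $T'$ as in $T$. By \eqref{da}, the integrand of $A$ is then at least as large in $T'$. By the monotonicity in $u=rr'$ noted above, the integrand of $A+2D$ is at most as large in $T'$. Hence $v_T\leq v_{T'}$.

\subsection{When the tree has leaves}

Let $t\in(3,4)$ be rational. Take a finite connected $3$-regular graph, and attach three or four leaves to each vertex so that the average number is $t$. The resulting graph $G$ is admissible for $d=2$.

Leaves do not affect $b$ on core edges, so $b=1-\lambda/2$ there. Hence $c_x=3(2-\lambda)/(4-\lambda)$ at each core vertex $x$. By \eqref{leaf}, each leaf attached to $x$ contributes $c_x$ to the sum defining $D_G$, while $x$ itself contributes $\lambda c_x$. So $D_G$ is a positive constant times
\[
\frac{(\lambda+t)(2-\lambda)}{4-\lambda}.
\]
The derivative of this function has the sign of $\lambda^2-8\lambda+8-2t$. Therefore $D_G$ has a strict maximum at $\lambda_t=4-\sqrt{8+2t}$, and $\lambda_t\downarrow0$ as $t\uparrow4$.

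Choose $t$ so that $\beta'=1/\lambda_t$ exceeds $\max(\beta_0,1)$, and choose $\max(\beta_0,1)<\beta<\beta'<\beta''$. Proposition~\ref{prop_reverse}, applied to $I=\{\beta,\beta',\beta''\}$, proves Theorem~\ref{thm4}.

\end{document}
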